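\documentclass[twoside,11pt]{article}

\usepackage[margin=2cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\wap}{\operatorname{wap}}
\newcommand{\mc}{\mathcal}
\newcommand{\ip}[2]{\langle #1,#2 \rangle}
\newcommand{\vnten}{\overline\otimes}
\newcommand{\id}{\operatorname{id}}
\newcommand{\scten}{\stackrel{\operatorname{sc}}{\otimes}}
\newcommand{\aone}{\mathbin{\Box}}
\newcommand{\M}{{\textsf{M}}}
\newcommand{\N}{{\textsf{N}}}

\begin{document}

\title{A short proof of Daws's theorem on non-commutative separate continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $C^*$-algebras $A$ and $B$, let $SC(A\times B)$ consist of the elements of
$A^{**}\vnten B^{**}$ whose slices lie in $A$ and $B$. Daws proved that this space
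has a greatest $C^*$-subalgebra, and described it in three equivalent ways.
We prove the full theorem by a single application of the Cauchy--Schwarz
inequality, working in the weak topology instead of the norm topology.
We also show that the corresponding assertion for weakly almost periodic
functionals is false, even for the Fourier algebra of a profinite group.
\end{abstract}

\section{Introduction}

Separately continuous functions on a product $X\times Y$ of compact spaces can be
multiplied, and the bounded ones form a $C^*$-algebra. They correspond to those
elements of $C(X)^{**}\vnten C(Y)^{**}$ which have continuous slices. This
description makes sense for any two $C^*$-algebras $A,B$, but the resulting space
$SC(A\times B)$ need no longer be closed under products. The main theorem of
Daws's paper, \cite[Theorem~3.1]{daws}, characterises the elements $x$ for which
$x,x^*x,xx^*$ all lie in $SC(A\times B)$: they are certain multipliers, and they
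are the matrices whose rows and columns are square summable in norm. It follows
that they form the greatest $C^*$-subalgebra of $SC(A\times B)$,
\cite[Theorem~3.4]{daws}.

The proof in \cite{daws} has three parts. Two approximation arguments with finite
matrices identify the multiplier condition with the matrix condition. A
calculation with rank-one operators locates the slices of $x^*x$. Finally, Dini's
theorem on the quasi-state space turns pointwise convergence of the row and column
sums into norm convergence.

We prove the same theorem, under the same hypotheses, with only one step which
is not formal. Like Daws we truncate a column of $x$, but we ask only that the
truncations converge \emph{weakly}. This is immediate from the Cauchy--Schwarz
inequality, and it is enough to place the column in $A\otimes\mc B_0(K)$, where
$K$ is the Hilbert space on which $B$ acts. Norm convergence then follows because
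truncations converge for every element of that algebra. There is no use of
compactness, monotonicity or Dini's theorem, and no separate comparison of the
multiplier and matrix conditions is needed.

The theorem was applied in \cite[Theorem~5.1]{daws} to assert that the weakly
almost periodic elements of any Hopf von Neumann algebra contain a greatest
$C^*$-subalgebra. Faal, Khosravi and Ebrahimi Vishki \cite{fkv} recently showed
by an example that an identification used in that deduction fails. They describe
instead the greatest $C^*$-subalgebra on which the separately continuous lift of
the coproduct is multiplicative. We do not reprove the application, because its
conclusion is false: we give a profinite group $G$ for which $\wap(A(G))$ has no
greatest $C^*$-subalgebra, and so in particular is not an algebra.

Notation is fixed in Section~\ref{sec:prelim}, and the main theorem is proved in
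Section~\ref{sec:sc}. The counterexample occupies Section~\ref{sec:wap} and plays
no part in that proof. We close with a question.

\subsection{Acknowledgments}

Theorems~\ref{thm:main} and~\ref{thm:greatest} are due to Daws, who credits Ozawa
with suggesting the conditions. The underlying principle, that a quasi-multiplier
whose squares are quasi-multipliers is a multiplier, goes back to Akemann and
Pedersen, compare \cite[Proposition~4.4]{ap}. For matrix descriptions of
quasi-multipliers see Brown, \cite[Section~4]{brown}. None of these results is
assumed below. Several ingredients of Section~\ref{sec:wap} have precedents: sets
with almost disjoint translates in \cite{rudin}, infinite products of compact
groups in \cite{dr}, representations of growing dimension in \cite{chou}, and
the use of bilinear forms to study Arens products on tensor products in
\cite{ulger}.

\section{Preliminaries}\label{sec:prelim}

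Our notation follows \cite{daws}. Thus $\mc B_0(K)$ denotes the compact operators
on $K$, while $\theta_{\xi,\eta}(\alpha)=(\alpha|\eta)\xi$ and
$\omega_{\xi,\eta}(x)=(x\xi|\eta)$. The spatial $C^*$-algebra and von Neumann
algebra tensor products are $\otimes$ and $\vnten$. ``Weak'' always refers to
the Banach space weak topology. We use three textbook facts: the states of a
$C^*$-algebra span its dual; a state satisfies $|\varphi(t)|^2\leq\varphi(t^*t)$;
and a norm closed subspace is weakly closed.

For $C^*$-algebras $A,B$ put
\[ SC(A\times B)=\{x\in A^{**}\vnten B^{**} : (\id\otimes\lambda)(x)\in A
\text{ and }(\mu\otimes\id)(x)\in B\text{ for all }\lambda\in B^*,\ \mu\in A^*\}. \]
If $D$ is a closed ideal of a $C^*$-algebra $C$, then
$M(C;D)=\{x\in M(C):xC+Cx\subseteq D\}$ is a $C^*$-subalgebra of the multiplier
algebra $M(C)$. As usual we realise $M(C)$ as the idealiser of $C$ in a faithful
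non-degenerate representation. Let $A^1$ be $A$ if $A$ is unital, and the
unitisation of $A$ otherwise.

Given an orthonormal basis $(e_j)_{j\in J}$ of $K$, put
$p_j=1\otimes\theta_{e_j,e_j}\in\mc B(H\otimes K)$, and put
$p_F=\sum_{j\in F}p_j$ for finite $F\subseteq J$. The \emph{entries} of
$x\in\mc B(H\otimes K)$ are the operators
$x_{ij}=(\id\otimes\omega_{e_j,e_i})(x)$, so that
$p_ixp_j=x_{ij}\otimes\theta_{e_i,e_j}$.

\section{Non-commutative separate continuity}\label{sec:sc}

\begin{theorem}[Daws]\label{thm:main}
Let $A\subseteq\mc B(H)$ and $B\subseteq\mc B(K)$ be $C^*$-algebras for which the
restriction maps $\mc B(H)_*\to A^*$ and $\mc B(K)_*\to B^*$ are surjective, so
that $A^{**}\vnten B^{**}\subseteq\mc B(H\otimes K)$. Fix orthonormal bases of
$H$ and $K$. The following conditions on $x\in A^{**}\vnten B^{**}$ are equivalent:
\begin{enumerate}
\item\label{one} $x$, $x^*x$ and $xx^*$ belong to $SC(A\times B)$;
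\item\label{two} $x$ belongs to both $M(A^1\otimes\mc B_0(K);A\otimes\mc B_0(K))$
and $M(\mc B_0(H)\otimes B^1;\mc B_0(H)\otimes B)$;
\item\label{three} all entries $x_{ij}$ lie in $A$, the series
$\sum_j x_{ji}^*x_{ji}$ and $\sum_j x_{ij}x_{ij}^*$ converge in norm for every
$i$, and the same holds with the two tensor factors interchanged.
\end{enumerate}
\end{theorem}

Keep these hypotheses, and write $D=A\otimes\mc B_0(K)$. We work one column at a
time.

\begin{lemma}\label{lem:column}
Let $x\in\mc B(H\otimes K)$ have all its entries in $A$. For each $i\in J$ the
following are equivalent:
\[ \text{\rm(a)}\ \ (x^*x)_{ii}\in A;\qquad
\text{\rm(b)}\ \ xp_i\in D;\qquad
\text{\rm(c)}\ \ \sum\nolimits_j x_{ji}^*x_{ji}\text{ converges in norm.} \]
\end{lemma}
\begin{proof}
The truncations $p_Fxp_i$ lie in $D$, and the remainders $t_F=xp_i-p_Fxp_i$ satisfy
\[ t_F^*t_F=a_F\otimes\theta_{e_i,e_i},\qquad\text{where}\quad
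a_F=(x^*x)_{ii}-\sum_{j\in F}x_{ji}^*x_{ji}. \]
The net $(t_F)$ is bounded and strongly null, so $a_F\to0$ weak$^*$ in $\mc B(H)$.

(a)$\implies$(b): Here $a_F\in A$. Every bounded functional on $A$ is the
restriction of a normal one, so $a_F\to0$ weakly. Hence, for every state
$\varphi$ of $\mc B(H\otimes K)$, normal or not,
\[ |\varphi(t_F)|^2\leq\varphi(a_F\otimes\theta_{e_i,e_i})\longrightarrow0. \]
Thus $xp_i$ is a weak limit of members of $D$, and so lies in $D$.

(b)$\implies$(c): As $p_Fd\to d$ in norm for every $d\in D$, we have
$\|a_F\|=\|t_F\|^2\to0$.

(c)$\implies$(a): The sum lies in $A$, and equals $(x^*x)_{ii}$ because
$a_F\to0$ weak$^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The functionals $\omega_{e_j,e_i}$ span a dense subspace of $\mc B(K)_*$, which
maps onto $B^*$. So $x$ has all its slices by $B^*$ in $A$ exactly when its
entries lie in $A$. Also
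\[ x\in M(A^1\otimes\mc B_0(K);D)\quad\iff\quad
xp_i,\ x^*p_i\in D\ \text{ for all }i, \]
since the elements $a\otimes\theta_{e_i,e_j}=p_i(a\otimes\theta_{e_i,e_j})$, with
$a\in A^1$, span a dense subspace of $A^1\otimes\mc B_0(K)$, in which $D$ is an
ideal. Both remarks hold with the factors interchanged.

Each of the three conditions therefore forces $x\in SC(A\times B)$, and
Lemma~\ref{lem:column} applies to $x$ and $x^*$ in either factor. It gives
(\ref{one})$\implies$(\ref{two})$\iff$(\ref{three}). Finally, the elements
satisfying (\ref{two}) form a $*$-algebra contained in $SC(A\times B)$, so
(\ref{two})$\implies$(\ref{one}).
\end{proof}

Following Daws, write $A\scten B$ for the set of elements satisfying
condition~(\ref{one}).

\begin{theorem}[Daws]\label{thm:greatest}
For any $C^*$-algebras $A,B$, the set $A\scten B$ is a $C^*$-algebra, and it
contains each $*$-subalgebra of $A^{**}\vnten B^{**}$ which lies in
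$SC(A\times B)$.
\end{theorem}
\begin{proof}
Use the universal representations. Condition~(\ref{two}) defines a
$C^*$-algebra, and every member of a $*$-algebra lying in $SC(A\times B)$
satisfies condition~(\ref{one}).
\end{proof}

The surjectivity hypothesis cannot be dropped from Lemma~\ref{lem:column}. If
$H=K=\ell^2$ and $A=\mc B(H)$, the flip on $H\otimes H$ satisfies (a), but the
series in (c) is $\sum_j\theta_{e_j,e_j}$. For a von Neumann algebra $\M$, it
thus matters whether $x^*x$ is formed in $\M^{**}\vnten\M^{**}$ or in
$\M\vnten\M$.

\section{Weakly almost periodic functionals}\label{sec:wap}

Call a bounded bilinear form $b$ on a product $X\times Y$ of Banach spaces
\emph{regular} if the associated operator $X\to Y^*$ is weakly compact. By
Grothendieck's criterion, \cite{groth}, this holds if and only if
\[ \lim_\alpha\lim_\beta b(x_\alpha,y_\beta)
=\lim_\beta\lim_\alpha b(x_\alpha,y_\beta) \]
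for all bounded nets for which both sides exist. For a Hopf von Neumann algebra
$(\M,\Delta)$, the space $\wap(\M_*)$ consists of those $x\in\M$ for which
$(\omega,\tau)\mapsto\ip{\Delta(x)}{\omega\otimes\tau}$ is regular on
$\M_*\times\M_*$. We take $\M=VN(G)$, whose predual is the Fourier algebra
$A(G)$. The following contradicts \cite[Theorem~5.1]{daws}.

\begin{theorem}\label{thm:wap}
Let $L=\prod_{k\geq1}S_{k+2}$, a product of symmetric groups, and let
$G=L\times L$. There are $v,w\in VN(G)$ such that $C^*(v)$ and $C^*(w)$ are
contained in $\wap(A(G))$, while $v^*w\notin\wap(A(G))$. Hence $\wap(A(G))$ has
no greatest $C^*$-subalgebra.
\end{theorem}

We use the first Arens product $\aone$ on the bidual of a Fourier algebra. If
$\mu,\lambda$ are weak$^*$ limits of bounded nets $(\mu_\alpha),(\lambda_\beta)$
of normal functionals, then
\[ \ip{\mu\aone\lambda}{x}=\lim_\alpha\lim_\beta\ip{x}{\mu_\alpha\lambda_\beta}
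=\ip{\mu}{(\id\otimes\lambda)\Delta(x)}, \]
where $\ip{(\id\otimes\lambda)(t)}{\omega}=\ip{\lambda}{(\omega\otimes\id)(t)}$
for normal $\omega$. A product of states is a state. As Fourier algebras are
commutative, $\mu\aone\lambda=\lambda\aone\mu$ when either functional is normal.
For the same reason, Grothendieck's criterion says that $x$ is weakly almost
periodic exactly when $\ip{\mu\aone\lambda}{x}=\ip{\lambda\aone\mu}{x}$ for all
$\mu,\lambda$.

Put $\N=VN(L)=\prod_{\sigma\in\widehat L}\mc B(H_\sigma)$, so that
$\M=\N\vnten\N$. Let $z_\sigma$ be the unit of the block $\mc B(H_\sigma)$, and
let $z_T=\sum_{\sigma\in T}z_\sigma$ for $T\subseteq\widehat L$. Recall that
$\Delta(z_\pi)(z_\sigma\otimes z_\rho)$ is the projection onto the
$\pi$-isotypic part of $\sigma\otimes\rho$. The members of $\widehat L$ are the
exterior tensor products of irreducible representations of the factors which are
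trivial outside a finite set of indices, the \emph{support}. Let
$\pi_k\in\widehat L$ be the standard $(k+1)$-dimensional representation of the
$k$th factor, and put $z=\sum_k z_{\pi_k}$.

\begin{lemma}\label{lem:thin}
If $\mu,\lambda$ are states of $\N$ which vanish at every $z_\sigma$, then
$\ip{\mu\aone\lambda}{z}=0$.
\end{lemma}
\begin{proof}
Let $T_\sigma$ be the set of $\rho\in\widehat L$ such that $\sigma\otimes\rho$
contains some $\pi_k$; equivalently, such that $\rho$ occurs in some
$\overline\sigma\otimes\pi_k$. Suppose that $\sigma\neq\sigma'$. If $k,l$ lie
outside both supports, then $\overline\sigma\otimes\pi_k$ and
$\overline{\sigma'}\otimes\pi_l$ are irreducible and inequivalent. The remaining
indices contribute finitely many representations, so $T_\sigma\cap T_{\sigma'}$
is finite. As $\lambda(z_T)=0$ for finite $T$, it follows that
$\sum_\sigma\lambda(z_{T_\sigma})\leq1$.

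Now $0\leq\Delta(z)(z_\sigma\otimes1)\leq z_\sigma\otimes z_{T_\sigma}$, so the
$\sigma$-block of $a=(\id\otimes\lambda)\Delta(z)$ has norm at most
$\lambda(z_{T_\sigma})$. Thus $a$ is the norm convergent sum of its blocks, and
$\mu(a)=0$.
\end{proof}

\begin{proposition}\label{prop:forms}
An element $x\in(z\otimes z)\M$ lies in $\wap(A(G))$ if and only if the form
$b_x(\omega,\tau)=\ip{x}{\omega\otimes\tau}$ on $\N_*\times\N_*$ is regular.
\end{proposition}
\begin{proof}
Necessity holds because $\omega\otimes\tau=(\omega\otimes1)(1\otimes\tau)$ in
$A(G)$. Suppose then that $b_x$ is regular.

Choose finite sums $q_n$ of the projections $z_\sigma$ which increase to $1$.
Call a positive functional $\mu$ on $\M$ \emph{finite} in the first leg if
$\mu((1-q_n)\otimes1)=0$ for some $n$, and \emph{singular} in the first leg if
$\mu(q_n\otimes1)=0$ for all $n$; likewise for the second leg. For any positive
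$\mu$, the functionals $\mu(\,\cdot\,(q_n\otimes1))$ increase and converge in
norm, and $\mu$ minus their limit is positive and singular in the first leg.
Repeating this in the second leg, we see that the states which in each leg are
either finite or singular span a dense subspace of $\M^*$. It suffices to prove
$\ip{\mu\aone\lambda}{x}=\ip{\lambda\aone\mu}{x}$ for two such states.

If one of them is finite in both legs, it is normal, and the products agree.

Suppose that both are singular in the same leg, say the first. The embedding
$a\mapsto a\otimes1$ of $\N$ in $\M$ intertwines the coproducts, so
Lemma~\ref{lem:thin} shows that the states $\mu\aone\lambda$ and
$\lambda\aone\mu$ vanish at $z\otimes1$. By Cauchy--Schwarz they vanish at
$x=(z\otimes1)x$.

In the remaining case, after exchanging $\mu$ and $\lambda$ if necessary, $\mu$
is finite in the second leg and $\lambda$ is finite in the first. Each $q_n\N$
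is finite-dimensional, so $\mu$ is a finite sum of functionals
$\mu'\otimes\omega$, and $\lambda$ is a finite sum of functionals
$\tau\otimes\lambda'$, with $\mu',\lambda'\in\N^*$ and $\omega,\tau\in\N_*$.
Take bounded nets $(\mu_\alpha),(\lambda_\beta)$ in $\N_*$ converging weak$^*$ to
$\mu',\lambda'$. Then $\mu_\alpha\otimes\omega\to\mu'\otimes\omega$ and
$\tau\otimes\lambda_\beta\to\tau\otimes\lambda'$ weak$^*$ in $\M^*$. The two
products of these summands, evaluated at $x$, are therefore the two iterated
limits of $b_x(\mu_\alpha\tau,\omega\lambda_\beta)$, which agree by regularity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wap}]
Identify $H_{\pi_k}$ with the span of orthonormal vectors $f_0,\dots,f_k$. For
$k,l\geq1$ and $m=\min(k,l)$, put
\[ \Omega_{kl}=m^{-1/2}\sum_{r=1}^m f_r\otimes f_r\in H_{\pi_k}\otimes H_{\pi_l},
\qquad s_{kl}=\begin{cases}1&:k\leq l,\\-1&:k>l.\end{cases} \]
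Define $v,w\in(z\otimes z)\M=\prod_{k,l}\mc B(H_{\pi_k}\otimes H_{\pi_l})$ by
$v_{kl}=\theta_{\Omega_{kl},f_0\otimes f_0}$ and $w_{kl}=s_{kl}v_{kl}$. These are
partial isometries of square zero. Thus $C^*(v)$ is spanned by
$v,v^*,vv^*,v^*v$, and likewise for $w$.

Let $x$ be one of $v,v^*,w,w^*$ or $vv^*=ww^*$. We have
$|(\Omega_{kl}|\xi\otimes\eta)|\leq m^{-1/2}$ for unit vectors $\xi,\eta$. The
unit ball of $\mc B(H_{\pi_k})_*$ is the convex hull of the functionals
$\omega_{\xi,\xi'}$ with $\xi,\xi'$ unit vectors, so the $(k,l)$-block of $b_x$
has norm at most $m^{-1/2}$. Since $\N_*$ is the $\ell^1$-sum of its blocks, the
blocks with $k,l\geq n$ together give a form of norm at most $n^{-1/2}$. The
other blocks give a form of finite rank. So the operator associated with $b_x$
is compact, and $b_x$ is regular.

Next, $v^*v=w^*w=p\otimes p$, where $p=(\theta_{f_0,f_0})_k\in z\N$, and
$b_{p\otimes p}$ has rank one. By Proposition~\ref{prop:forms}, both $C^*(v)$
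and $C^*(w)$ lie in $\wap(A(G))$.

However, if $\omega_k$ is the vector state of $f_0\in H_{\pi_k}$, then
$b_{v^*w}(\omega_k,\omega_l)=s_{kl}$, whose iterated limits are $1$ and $-1$.
So $v^*w\notin\wap(A(G))$.
\end{proof}

\section{Questions for further study}

For which compact groups $G$ is $\wap(A(G))$ an algebra?
Lemma~\ref{lem:thin} depends on having infinitely many direct factors, and our
argument says nothing about compact Lie groups such as $SU(2)$.

\end{document}
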